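\documentclass{amsart}
\usepackage{amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Hives, networks and the multiple Horn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev, Podkopaeva and Szenes showed that the eigenvalues of two weighted planar networks and of their concatenation are exactly the boundary values of hives. We prove that the corresponding statement for $k$ networks of rank $n$ holds if and only if $k\le2$, $n=1$ or $(k,n)=(3,2)$. This disproves a conjecture of Alekseev, Berenstein, Gurenkova and Li in every rank $n\ge3$. No further local conditions can repair the conjecture, and recognizing the eigenvalues of three networks is NP-hard.

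We prove the second conjecture of these authors, on singular values of products of matrices, for any number of factors. We identify the tropical limit of this problem, the exact order of convergence, and all pairs $(k,n)$ for which the limit is described by hives.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_k$ be invertible complex $n$-by-$n$ matrices. What can the singular values of all the consecutive products $A_{i+1}\cdots A_j$ be? This question is called the multiple Horn problem.

For $k=2$ the answer is due to Klyachko \cite{Kly} and to Knutson and Tao \cite{KT}. The logarithms of the singular values form the Horn cone, which consists of the boundary values of \emph{hives}, certain concave functions on a triangular grid. Alekseev, Podkopaeva and Szenes \cite{APS} found a combinatorial problem with the same answer. They replaced matrices by weighted planar networks and products by concatenations, and they defined the sum of the top $r$ \emph{eigenvalues} of a network as the maximal weight of $r$ disjoint paths crossing it. By their main result \cite[Theorems 4 and 5]{APS}, the eigenvalues of $\Gamma_1$, $\Gamma_2$ and $\Gamma_1\circ\Gamma_2$ lie in the Horn cone and fill it.

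The case $k=3$ was taken up by Alekseev, Berenstein, Gurenkova and Li \cite{ABGL}. There are now six $n$-tuples $\lambda,\mu,\nu,\rho,\sigma,\tau$, attached to
\[
\Gamma_1,\quad\Gamma_2,\quad\Gamma_3,\quad\Gamma_1\circ\Gamma_2,\quad\Gamma_2\circ\Gamma_3,\quad\Gamma_1\circ\Gamma_2\circ\Gamma_3 .
\]
These authors showed that the six tuples come from the edges of a function on a tetrahedral grid satisfying rhombus inequalities and \emph{tetrahedron equalities}. They realized by networks those functions that obey the octahedron recurrence. They also made two conjectures, and proved both for $n=2$:
\begin{itemize}
\item their necessary conditions are sufficient, provided the networks are large enough \cite[Conjecture 1]{ABGL};
\item the logarithms of singular values in the matrix problem, divided by a large parameter $s$, are uniformly close to the set defined by these conditions \cite[Conjecture 2]{ABGL}.
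\end{itemize}

In this paper we settle both conjectures, together with their analogues for all $k$ and $n$. The first one is false, and the smallest counterexample is easy to describe. Take
\begin{equation}\label{six}
\lambda=\nu=(4,0,-4),\qquad \mu=\tau=(2,2,-4),\qquad \rho=\sigma=(4,-2,-2).
\end{equation}
Writing the partial sums on the edges of the tetrahedron and the number $6$ at the center of each face, we satisfy all the conditions of \cite{ABGL}. Networks, however, obey a further condition of a global nature (Theorem \ref{thm:nec}). For the data \eqref{six}, it requires the entries of $\lambda$ to be matched with those of $\nu$ so that each pair $(x,y)$ has $|x|+|y|\le6$. This is plainly impossible. Theorem \ref{thm:net} lists all $(k,n)$ for which the theorem of \cite{APS} remains true.

The second conjecture is true. Theorem \ref{thm:limit} shows that the rescaled matrix problem converges at the rate $1/s$ to the same problem over a field of Puiseux series. This limit lies between networks and hives, and Theorem \ref{thm:mat} says exactly when it coincides with the latter. For $k=3$ the outcome is as follows:
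\[
\begin{array}{ll}
n\le2:&\text{networks}\;=\;\text{limit of matrices}\;=\;\text{hives},\\
n=3:&\text{networks}\;\subsetneq\;\text{limit of matrices}\;=\;\text{hives},\\
n\ge4:&\text{networks}\;\subsetneq\;\text{limit of matrices}\;\subsetneq\;\text{hives}.
\end{array}
\]
We do not give an explicit description of the eigenvalues of three networks. Theorems \ref{thm:local} and \ref{thm:np} show that no description by local conditions on the grid exists, and that the membership problem is NP-hard.

Our approach relies on known links between hives and valuated matroids. The relation of hives to Murota's M-concave functions \cite{Mur} was observed by Br\"and\'en \cite{Bra}. For $k=2$, hives were obtained from matrices by Speyer \cite{Spe} and from lattices by Kamnitzer \cite{Kam}. The general relation between logarithmic limits of real semialgebraic sets and non-archimedean fields is due to Alessandrini \cite{Ale}. Our rank four example is related in spirit to the non-realizable positions of flags found by Billey and Vakil \cite{BV}.

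Sections \ref{sec:hives} and \ref{sec:net} contain the definitions and the results we quote. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Hives and the multiple Horn problem}\label{sec:hives}

Fix $k,n\ge1$. An \emph{array} is a family $\Lambda=(\lambda^{ij})_{0\le i<j\le k}$ of real $n$-tuples. For $k=3$ we write $\lambda,\mu,\nu,\rho,\sigma,\tau$ for $\lambda^{01},\lambda^{12},\lambda^{23},\lambda^{02},\lambda^{13},\lambda^{03}$.

\subsection{Hives}
Let $T^k_n=\{a\in\Z_{\ge0}^{k+1}\mid a_0+\dots+a_k=n\}$, and let $e_0,\dots,e_k$ be the coordinate vectors.

\begin{defn}
A function $h:T^k_n\to\R$ is a hive of size $n$ if, for every $a\in T^k_{n-2}$, the numbers $[ij]=h(a+e_i+e_j)$ satisfy
\begin{equation}\label{hive}
[ij]+[pq]\le\max\bigl([ip]+[jq],\,[iq]+[jp]\bigr)
\end{equation}
for all indices $i,j,p,q$, distinct or not. Its boundary $\partial h$ is the array
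\[
\lambda^{ij}_r=h\bigl((n-r)e_i+re_j\bigr)-h\bigl((n-r+1)e_i+(r-1)e_j\bigr).
\]
The set of boundaries of hives is denoted by $\cH_{k,n}$.
\end{defn}

Condition \eqref{hive} is trivial if $\{i,j\}$ meets $\{p,q\}$. For three distinct indices it gives the rhombus inequalities $[ii]+[pq]\le[ip]+[iq]$, and for four it gives the tetrahedron equalities. The remaining case $[ii]+[pp]\le2[ip]$ is a sum of two rhombus inequalities when $k\ge2$. Thus $\cH_{2,n}$ is the Horn cone, and $\cH_{3,n}$ is the set $\mathrm{mHorn}^{\mathrm{trt}}$ appearing in both conjectures of \cite{ABGL}.

By the local exchange theorem \cite[Theorem 6.4]{Mur}, hives are the M-concave functions on $T^k_n$. We will use the following properties of such functions \cite[Chapter 6]{Mur}.
\begin{itemize}
\item[(H1)] If $a,b\in T^k_n$ and $a_i>b_i$, then there is $j$ with $a_j<b_j$ and
\[
h(a)+h(b)\le h(a-e_i+e_j)+h(b+e_i-e_j).
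\]
\item[(H2)] The convolution $a\mapsto\max_{b+b'=a}(h(b)+h'(b'))$ of hives of sizes $n$ and $n'$ is a hive of size $n+n'$. Each tuple of its boundary is obtained by merging the corresponding tuples of $\partial h$ and $\partial h'$.
\item[(H3)] For each $a\in T^k_n$ there is a linear function $\phi$ with $\phi\ge h$ on $T^k_n$ and $\phi(a)=h(a)$.
\item[(H4)] Let $\omega$ be a valuated matroid of rank $n$ on $E_0\sqcup\dots\sqcup E_k$, that is, a function from $n$-subsets to $\R\cup\{-\infty\}$ which satisfies (H1) on indicator vectors. If each $E_i$ contains a subset with finite $\omega$, then $a\mapsto\max\{\omega(B)\mid |B\cap E_i|=a_i\text{ for all }i\}$ is a hive.
\end{itemize}

\begin{example}\label{matroid}
Take a matroid of rank $n$ on $E$ and functions $w_0,\dots,w_k:E\to\R$. Color a basis so that $a_i$ of its elements have color $i$, and give an element $e$ of color $i$ the weight $w_i(e)$. Let $h(a)$ be the maximal total weight over all bases and colorings. Then $h$ is a hive. Indeed, we may replace each element by $k+1$ parallel copies, one of each color, and apply (H4) to the total weight of a basis.
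\end{example}

\subsection{Matrices}
For $s>0$, let $\cS_{k,n}(s)$ be the set of arrays for which there are $A_1,\dots,A_k\in\GL_n(\C)$ such that $\exp(s\lambda^{ij})$ lists the singular values of $A_{i+1}\cdots A_j$ in decreasing order.

Let $\K$ be the field of series $\sum c_mt^{\alpha_m}$ with complex coefficients and strictly decreasing real exponents, which are finite in number or tend to $-\infty$. Let $\F$ be the subfield of series with real coefficients. Then $\F$ is real closed and $\K=\F[\sqrt{-1}]$ (see \cite[Section 2.1]{AGS}). We write $\deg$ for the leading exponent, with $\deg0=-\infty$, and $\cO$ for the local ring $\{\deg\le0\}\subset\K$.

For $A\in\GL_n(\K)$, let $l_r(A)$ be the maximal degree of an $r$-by-$r$ minor, and put $\lambda_r(A)=l_r(A)-l_{r-1}(A)$, where $l_0=0$. By the Cauchy--Binet formula, multiplication by $\GL_n(\cO)$ on either side preserves $\lambda(A)$. Gaussian elimination, with a pivot of maximal degree at each step, gives
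\begin{equation}\label{gauss}
A=g\,\diag(t^{\lambda_1},\dots,t^{\lambda_n})\,u\,\Pi,\qquad\lambda_1\ge\dots\ge\lambda_n.
\end{equation}
Here $g\in\GL_n(\cO)$, the matrix $u$ is upper unitriangular over $\cO$, and $\Pi$ is a permutation matrix. Necessarily $\lambda=\lambda(A)$.

\begin{defn}
We denote by $\cM_{k,n}$ the set of arrays $\lambda^{ij}=\lambda(A_{i+1}\cdots A_j)$ with $A_1,\dots,A_k\in\GL_n(\K)$.
\end{defn}

A \emph{lattice} is a module $L=g\cO^n$ with $g\in\GL_n(\K)$. For $L'=g'\cO^n$ put $\lambda(L,L')=\lambda(g^{-1}g')$. Writing $A_i=g_{i-1}^{-1}g_i$, we see that $\cM_{k,n}$ consists of the arrays $\lambda(L_i,L_j)$ of $k+1$ lattices. Formula \eqref{gauss} has the following consequences for $\lambda=\lambda(L,L')$:
\begin{itemize}
\item $L$ has a basis $v_1,\dots,v_n$ such that the vectors $t^{\lambda_r}v_r$ form a basis of $L'$;
\item $\lambda_1$ is the least $c$ with $L'\subset t^cL$, and $\lambda_n=-\lambda_1(L',L)$.
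\end{itemize}

The next lemma will let us raise the rank of an example.

\begin{lem}\label{pad}
Let $R>0$ exceed all entries of an array $\Lambda$, and let $\Lambda^+$ be obtained by placing $(j-i)R$ in front of each $\lambda^{ij}$. If $\Lambda^+\in\cM_{k,n+1}$, then $\Lambda\in\cM_{k,n}$.
\end{lem}
\begin{proof}
Let the lattices $L_i$ realize $\Lambda^+$, and put $L_i'=t^{-iR}L_i$. Then $\lambda_1(L_i',L_j')=0$ for $i<j$. Hence $L_0'\supset\dots\supset L_k'$, and $L_0'$ has a basis whose first vector $v$ lies in $L_k'$. Let $W$ be the $\K$-span of the other basis vectors. Since $v\in L_i'\subset L_0'$, we have $L_i'=\cO v\oplus(L_i'\cap W)$. The modules $L_i\cap W$ are therefore lattices in $W$, and they realize $\Lambda$.
\end{proof}

\section{Networks}\label{sec:net}

Our obstructions do not depend on planarity, so we use a wider class of graphs than \cite{APS}.

\begin{defn}
A network of rank $n$ is a finite oriented graph without oriented cycles, with edge weights in $\R\cup\{-\infty\}$, and with $2n$ distinct marked vertices: $n$ numbered sources, which have no incoming edges, and $n$ numbered sinks, which have no outgoing edges.

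It is planar if it is embedded in a vertical strip with all edges directed to the right, the sources and the sinks lying in order on the left and right sides. It is diagonal if it consists of $n$ horizontal edges.
\end{defn}

An \emph{$r$-path}, or multipath, is a union of $r$ vertex-disjoint paths from sources to sinks. Its weight is the sum of the weights of its edges. Let $l_r\Gamma$ be the maximal weight of an $r$-path in $\Gamma$. We always assume that $l_n\Gamma$ is finite, and call $\lambda_r(\Gamma)=l_r\Gamma-l_{r-1}\Gamma$ the \emph{eigenvalues} of $\Gamma$.

In a concatenation $\Gamma_1\circ\dots\circ\Gamma_k$, the sinks of $\Gamma_i$ are identified with the sources of $\Gamma_{i+1}$. We call the set of sinks of $\Gamma_i$ \emph{line $i$}, and the set of sources of $\Gamma_1$ line $0$.

\begin{defn}
We denote by $\cN_{k,n}$ the set of arrays $\lambda^{ij}=\lambda(\Gamma_{i+1}\circ\dots\circ\Gamma_j)$ of $k$ networks of rank $n$, and by $\cP_{k,n}$ the subset obtained from planar networks.
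\end{defn}

In this notation, the theorem of \cite{APS} gives $\cP_{2,n}=\cH_{2,n}$. The first conjecture of \cite{ABGL} would imply $\cP_{3,n}=\cH_{3,n}$, and for $n=2$ this is proved in \cite[Appendix A]{ABGL}.

The hives in these papers are \emph{multipath functions}. The value of such a function at $a\in T^k_n$ is the maximal weight of a disjoint family of paths starting on line $0$, of which $a_i$ end on line $i$ for $i=1,\dots,k$. Up to additive constants, the multipath functions of diagonal networks are exactly the convolutions of $n$ hives of size one.

\begin{rem}\label{morek}
Each of the families $\cN$, $\cM$, $\cH$, $\cS(s)$ is stable under deleting the last index $k$ from an array, and under repeating it. To repeat it, append a diagonal network with zero weights, append the identity matrix, or pass to the hive $h(a_0,\dots,a_{k-1},a_k+a_{k+1})$. So if an inclusion between two of these sets fails for $(k,n)$, it also fails for $(k+1,n)$.
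\end{rem}

\section{Main results}\label{sec:main}

\subsection{Networks and hives}
For $x\in\R^n$ and $I\subset\{1,\dots,n\}$ put $x(I)=\sum_{r\in I}x_r$. For a decreasing tuple $\lambda$, we write $x\prec\lambda$ if $x(I)\le\lambda_1+\dots+\lambda_{|I|}$ for all $I$, with equality when $|I|=n$. Equivalently, $x$ is a convex combination of permutations of $\lambda$.

\begin{thm}\label{thm:nec}
\textup{(a)} For all $k$ and $n$, we have $\cP_{k,n}\subset\cN_{k,n}\subset\cM_{k,n}\subset\cH_{k,n}$.

\textup{(b)} If $(\lambda,\mu,\nu,\rho,\sigma,\tau)\in\cN_{3,n}$, then there are a permutation $x$ of $\lambda$, a permutation $y$ of $\nu$ and a vector $b\in\R^n$ such that
\begin{equation}\label{major}
b\prec\mu,\qquad x+b\prec\rho,\qquad b+y\prec\sigma,\qquad x+b+y\prec\tau .
\end{equation}
\end{thm}

Part (a) follows quickly from standard facts. Part (b) is the new necessary condition, and it leads to the exact range of the correspondence found in \cite{APS}.

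\begin{thm}\label{thm:net}
If $k\le2$, $n=1$ or $(k,n)=(3,2)$, then the four sets in Theorem \ref{thm:nec}\textup{(a)} coincide. In all other cases $\cN_{k,n}\ne\cM_{k,n}$, and hence $\cP_{k,n}\ne\cH_{k,n}$.
\end{thm}

In particular, \cite[Conjecture 1]{ABGL} fails for every $n\ge3$, even if non-planar networks are allowed.

\subsection{Matrices and hives}
We measure distances between arrays in the maximum norm.

\begin{thm}\label{thm:limit}
For all $k$ and $n$ there is a finite constant $c_{k,n}$ such that, for every $s>0$, the Hausdorff distance between $\cS_{k,n}(s)$ and $\cM_{k,n}$ equals $c_{k,n}/s$. If $k\ge3$ and $n\ge2$, then $c_{k,n}>0$.
\end{thm}

Thus every point of $\cS_{k,n}(s)$ is within $c_{k,n}/s$ of $\cH_{k,n}$. For $k=3$ this proves \cite[Conjecture 2]{ABGL}. Our proof gives no numerical bound for $c_{k,n}$.

It was suggested in \cite{ABGL} that the matrix problem might tend to the network problem as $s\to\infty$. This fails for $k=3$ and $n\ge3$: the condition in Theorem \ref{thm:nec}(b) is closed, and we will exhibit a point of $\cM_{3,n}$ violating it.

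\begin{thm}\label{thm:mat}
We have $\cM_{k,n}=\cH_{k,n}$ if and only if $k\le2$, or $n\le2$, or $n=3$ and $k\le5$.
\end{thm}

\subsection{Local conditions and complexity}
A \emph{window of size $r$} in $T^3_n$ is a subset $c+T^3_r$ with $c\in T^3_{n-r}$. Each rhombus or tetrahedron condition concerns a single window of size $2$. One might hope to save the first conjecture by using larger windows.

\begin{thm}\label{thm:local}
There is $\delta>0$ such that, for every $n$ divisible by $4$, some hive on $T^3_n$ has both of the following properties:
\begin{itemize}
\item on each window of size at most $\delta n$, it agrees up to an additive constant with the multipath function of some triple of diagonal networks;
\item its boundary does not belong to $\cM_{3,n}$.
\end{itemize}
\end{thm}

Consider any condition on the differences of values within such a window. If it holds for the multipath functions of planar networks, then it holds for this hive. Hence no system of conditions of this kind describes $\cP_{3,n}$, $\cN_{3,n}$ or $\cM_{3,n}$.

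Membership in $\cP_{2,n}=\cH_{2,n}$ can be decided by linear programming. For three networks we have the opposite result.

\begin{thm}\label{thm:np}
It is NP-hard to decide whether an integer array belongs to $\cP_{3,n}$, when $n$ is part of the input. The same holds for $\cN_{3,n}$.
\end{thm}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:nec}}
Let $\Gamma_1,\dots,\Gamma_k$ be networks, and delete their edges of weight $-\infty$. Label each remaining edge $e$, of weight $w_e$, by $z_et^{w_e}$, where the numbers $z_e\in\C$ are algebraically independent over $\mathbb Q$. Let the $(p,q)$ entry of $A_i$ be the sum, over paths in $\Gamma_i$ from source $p$ to sink $q$, of the products of the labels.

By Lindstr\"om's lemma \cite{Lin}, the minor of $A_{i+1}\cdots A_j$ in rows $I$ and columns $J$ is a signed sum of such products over the multipaths from $I$ to $J$ in $\Gamma_{i+1}\circ\dots\circ\Gamma_j$. Different multipaths give different monomials in the $z_e$, so nothing cancels. The degree of the minor is therefore the maximal weight of a multipath from $I$ to $J$. This proves $\cN_{k,n}\subset\cM_{k,n}$.

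Now let $g_0,\dots,g_k\in\GL_n(\K)$, and let $E_i$ index the columns of $g_i$. The degrees of the maximal minors of $(g_0|\cdots|g_k)$ form a valuated matroid \cite{DW}. The hive given by (H4) satisfies
\begin{equation}\label{edge}
h\bigl((n-r)e_i+re_j\bigr)=\deg\det g_i+l_r(g_i^{-1}g_j),
\end{equation}
as one sees by multiplying on the left by $g_i^{-1}$. Its boundary is the array $\lambda(g_i^{-1}g_j)$. Hence $\cM_{k,n}\subset\cH_{k,n}$, and (a) is proved.

For (b), fix an $n$-path of maximal weight in $\Gamma_2$. Renumber line $2$ so that the $r$th path joins source $r$ to sink $r$, and let $b_r$ be the weight of this path.

Apply \eqref{gauss} to $A_1$. Let column $r$ of $u\Pi$ be column $\pi(r)$ of $u$, and put $x_r=\lambda_{\pi(r)}$. For any set $I$, the minor of $g^{-1}A_1$ in rows $\pi(I)$ and columns $I$ has degree $x(I)$, because the principal minors of $u$ equal $1$. Since $g^{-1}$ has entries in $\cO$, some minor of $A_1$ in columns $I$ has degree at least $x(I)$. In other words, $\Gamma_1$ has a multipath of weight at least $x(I)$ with set of sinks $I$.

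The same argument for the transpose of $A_3$ gives a permutation $y$ of $\nu$ such that, for every $I$, the network $\Gamma_3$ has a multipath of weight at least $y(I)$ with set of sources $I$.

Now take the chosen paths of $\Gamma_2$ with numbers in $I$, and attach neither, one or both of these multipaths. This gives all the inequalities in \eqref{major}. Equality holds for $|I|=n$ because $l_n$ is additive under concatenation. \qed

\subsection{Proof of Theorem \ref{thm:net}}
If $k=1$ or $n=1$, every boundary of a hive is realized by diagonal networks. The cases $k=2$ and $(k,n)=(3,2)$ are the results of \cite{APS} and \cite{ABGL} recalled in Section \ref{sec:net}. By Remark \ref{morek}, it remains to find a point of $\cM_{k,n}\setminus\cN_{k,n}$ for $k=3$, $n\ge3$, and for $(k,n)=(4,2)$.

\subsubsection{Three networks of rank at least three}
Take points $P_0,\dots,P_3$ in $\C\mathbb P^2$, no three of them collinear, and the lines
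\[
\ell_0=P_0P_3,\qquad\ell_3=P_3P_1,\qquad\ell_1=P_1P_2,\qquad\ell_2=P_2P_0
\]
shown in Figure \ref{flags}.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
\draw (-0.6,0)--(3.6,0) (-0.6,1.6)--(3.6,1.6) (0,-0.5)--(0,2.1) (3,-0.5)--(3,2.1);
\fill (0,0) circle (2pt) node[below left]{$P_0$};
\fill (3,0) circle (2pt) node[below right]{$P_3$};
\fill (3,1.6) circle (2pt) node[above right]{$P_1$};
\fill (0,1.6) circle (2pt) node[above left]{$P_2$};
\node[below] at (1.5,0) {$\ell_0$};
\node[right] at (3,0.8) {$\ell_3$};
\node[above] at (1.5,1.6) {$\ell_1$};
\node[left] at (0,0.8) {$\ell_2$};
\end{tikzpicture}
\caption{The four flags $P_i\in\ell_i$.}\label{flags}
\end{figure}

Choose $f_i\in\GL_3(\C)$ whose first column spans $P_i$ and whose first two columns span $\ell_i$. Put $g_i=f_i\,\diag(t^2,1,t^{-2})$. The $(p,q)$ entry of $g_i^{-1}g_j$ is $(f_i^{-1}f_j)_{pq}\,t^{2(p-q)}$. For $i\ne j$, the $(3,1)$ entry vanishes exactly when $P_j\in\ell_i$, and in that case the $(2,1)$ entry is nonzero. Hence $\lambda_1(g_i^{-1}g_j)$ is $2$ if $P_j\in\ell_i$ and $4$ otherwise. As $\lambda_3(g_i^{-1}g_j)=-\lambda_1(g_j^{-1}g_i)$ and all determinants have degree $0$, the resulting array is \eqref{six}.

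For $n>3$, add to the matrices $A_i=g_{i-1}^{-1}g_i$, $i=1,2,3$, scalar blocks of size $n-3$ with entries $t^3$, $t$, $t^{-3}$, respectively. This inserts $n-3$ copies of $3,1,-3,4,-2,1$ into $\lambda,\mu,\nu,\rho,\sigma,\tau$. For every $n\ge3$ we obtain a point of $\cM_{3,n}$ in which the entries of $\mu$ and $\tau$ lie in $[-4,2]$, and those of $\rho$ and $\sigma$ lie in $[-2,4]$.

Suppose that $x,y,b$ are as in Theorem \ref{thm:nec}(b). Comparing $b_r$ with $x_r+b_r+y_r$ gives $|x_r+y_r|\le6$. Comparing $x_r+b_r$ with $b_r+y_r$ gives $|x_r-y_r|\le6$. Thus $|x_r|+|y_r|\le6$ for all $r$. But two entries of $\lambda$ have absolute value $4$, while only one entry of $\nu$ has absolute value at most $2$. So our point is not in $\cN_{3,n}$.

\subsubsection{Four networks of rank two}
Take $f_0,f_1,f_2\in\GL_2(\C)$ with pairwise non-proportional first columns. Put $f_3=f_0$, $f_4=f_1$ and $g_i=f_i\,\diag(t,t^{-1})$. Every tuple of the resulting array has sum zero, and
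\[
\lambda^{01}=\lambda^{12}=\lambda^{02}=(2,-2),\qquad\lambda^{03}=\lambda^{14}=(0,0).
\]

Suppose that this array comes from networks. Maximal $2$-paths in $\Gamma_1,\dots,\Gamma_4$ join into two disjoint strands, whose weights in $\Gamma_i$ we denote by $z_i$ and $-z_i$. Let $0\le i<j\le2$. Every path from line $i$ to line $i+3$ has weight at most $0$, so both strands have weight exactly $0$ between these lines.

A path from line $i$ to line $j$ ends on one of the strands, and can be continued along it to line $i+3$. It is therefore no heavier than the part of that strand between lines $i$ and $j$. Hence $\lambda^{ij}_1=|z_{i+1}+\dots+z_j|$. We obtain $|z_1|=|z_2|=|z_1+z_2|=2$, which is impossible. \qed

\subsection{Proof of Theorem \ref{thm:limit}}
We use two results from real algebraic geometry.
\begin{itemize}
\item Tarski's principle: a first-order sentence about ordered fields holds in $\R$ if and only if it holds in $\F$.
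\item The image under $\deg$ of a semialgebraic subset of $\F_{>0}^d$ is a finite union of closed polyhedra, defined by inequalities whose linear parts have integer coefficients \cite[Theorem 3.1 and Section 4]{AGS}; see also \cite{Ale}.
\end{itemize}

Consider the following condition on an array $\xi$ of positive decreasing tuples. There should exist complex matrices $A_1,\dots,A_k$ such that, for all $i<j$ and all $r$, the $r$th elementary symmetric function of the numbers $(\xi^{ij}_m)^2$ equals the sum of the squared moduli of the $r$-by-$r$ minors of $A_{i+1}\cdots A_j$. In terms of real and imaginary parts, this is a first-order formula. It defines semialgebraic sets $X(\R)$ and $X(\F)$.

The formula says that the $\xi^{ij}$ are singular values, so $X(\R)=\exp\cS_{k,n}(1)$. By Tarski's principle, any invertible matrices over $\K$ also have such an array $\xi$. Leading terms of positive elements of $\F$ cannot cancel, and so $\deg\xi^{ij}=\lambda(A_{i+1}\cdots A_j)$. Hence $\deg X(\F)=\cM_{k,n}$.

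It follows that $\cM_{k,n}$ is a finite union of nonempty closed polyhedra as above. It is invariant under positive dilations, since $t\mapsto t^c$ defines an automorphism of $\K$ for $c>0$. It is therefore the union of the recession cones of these polyhedra. Indeed, it contains those cones because it is closed, and each of its rays meets one of the polyhedra in an unbounded set. Thus
\[
\cM_{k,n}=\bigcup_m\{x\mid\langle\alpha,x\rangle\ge0\text{ for all }\alpha\in\mathcal A_m\}
\]
for finitely many finite sets $\mathcal A_m$ of integer vectors. Define
\[
Y=\bigcup_m\{y>0\mid y^\alpha\ge1\text{ for all }\alpha\in\mathcal A_m\}.
\]
Then $Y(\R)=\exp\cM_{k,n}$ and $\deg Y(\F)=\cM_{k,n}=\deg X(\F)$.

Now consider the sentence: \emph{there is $C>1$ such that, for each point of either of the sets $X$ and $Y$, the other set has a point for which all ratios of corresponding coordinates lie between $1/C$ and $C$.} It holds in $\F$ with $C=t$, since we can choose a point with the same degrees. So it holds in $\R$. This means that the Hausdorff distance $c_{k,n}$ between $\cS_{k,n}(1)$ and $\cM_{k,n}$ is finite. The formula for general $s$ follows from $\cS_{k,n}(s)=s^{-1}\cS_{k,n}(1)$ and $\cM_{k,n}=s^{-1}\cM_{k,n}$.

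It remains to find a point of $\cS_{k,n}(1)$ outside the closed set $\cM_{k,n}$ when $k\ge3$ and $n\ge2$. For $i=0,\dots,3$, let $f_i$ be the rotation of $\R^2$ by $i\pi/4$, and put $g_i=f_i\,\diag(2,1/2)$. The matrix $g_i^{-1}g_j$ has determinant $1$, and the sum of the squares of its entries is $2+\frac{225}{16}\sin^2((j-i)\pi/4)$. Hence the logarithms $\pm d_{ij}$ of its singular values satisfy
\[
d_{02}=d_{13}>d_{01}=d_{12}=d_{23}=d_{03}\ge0.
\]
A hive with this boundary would, up to a constant, have $h(2e_i)=0$ and $h(e_i+e_j)=d_{ij}$, contrary to \eqref{hive}. This settles the case $(3,2)$. We raise $n$ by adding to each $A_i$ a one-by-one block $e^R$ and applying Lemma \ref{pad}. We raise $k$ by Remark \ref{morek}. \qed

\subsection{Proof of Theorem \ref{thm:mat}}
By Theorem \ref{thm:net}, we may assume that $k\ge3$ and $n\ge2$. We first prove equality in the stated cases, and then give two counterexamples.

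\subsubsection{Ranks two and three}
Let $n=2$, or let $n=3$ and $k\le5$. Let $h$ be a hive on $T^k_n$. By \eqref{hive}, its values at the vectors with entries $0$ and $1$ satisfy the three-term tropical Pl\"ucker relations. In rank $2$, and in rank $3$ on at most six elements, these relations define the tropical Grassmannian (Speyer and Sturmfels \cite{SS}; see \cite[Sections 1 and 2]{HJJS}). Since $\K$ is algebraically closed with value group $\R$, there are vectors $v_0,\dots,v_k\in\K^n$ such that
\begin{equation}\label{lift}
\deg\det(v_{i_1},\dots,v_{i_n})=h(e_{i_1}+\dots+e_{i_n})\quad\text{for distinct }i_1,\dots,i_n.
\end{equation}
We will build the lattices from these vectors. Adding $\sum c_ia_i$ to $h$ has the same effect on the array as replacing each $L_i$ by $t^{c_i}L_i$. We are therefore free to normalize $h(ne_i)=0$.

Suppose first that $n=3$. We write $h_{ipq}=h(e_i+e_p+e_q)$.

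\begin{lem}\label{corner}
It suffices to treat hives such that, for every $j$, there are distinct $p,q\ne j$ with $h_{jjj}+h_{jpq}=h_{jjp}+h_{jjq}$.
\end{lem}
\begin{proof}
Among the rhombus and tetrahedron conditions, the corner value $h_{jjj}$ occurs only in the inequalities $h_{jjj}+h_{jpq}\le h_{jjp}+h_{jjq}$, and these involve no other corner. So we may raise each corner value until one of them becomes an equality.

We must check that a realizable boundary stays realizable when $h_{jjj}$ is lowered by $\epsilon\ge0$. Replace $g_j$ by $g_jf\,\diag(1,1,t^{-\epsilon})$ with a generic $f\in\GL_3(\C)$. For $i\ne j$, the coefficient of the highest power of $t$ in $\bigwedge^r(g_i^{-1}g_j)$ is a nonzero complex matrix, so it does not annihilate a generic decomposable vector. Hence $l_r(g_i^{-1}g_jf)$ is attained in the first $r$ columns. Our replacement thus preserves $l_1$ and $l_2$ and lowers $l_3$ by $\epsilon$. By \eqref{edge}, this is the required change.
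\end{proof}

Let $h$ be as in the lemma, normalized by $h_{jjj}=0$. Put $d_{ij}=h_{iij}$, so that $d_{ii}=0$. Condition \eqref{hive} with $a=e_i$ gives, for all indices,
\begin{equation}\label{rh}
d_{ji}+h_{ipq}\le h_{ijp}+h_{ijq}.
\end{equation}
For $i=j$ this reads $h_{jpq}\le d_{jp}+d_{jq}$. Applying this bound to both terms on the right of \eqref{rh} gives the first inequality below. Setting $p=i$ and applying it to the last term gives the second:
\begin{equation}\label{tri}
h_{ipq}\le d_{ji}+d_{jp}+d_{jq},\qquad d_{iq}\le d_{ij}+d_{jq}.
\end{equation}

Choose vectors as in \eqref{lift}, and let $L_j$ be the $\cO$-span of the vectors $v^j_m=t^{-d_{jm}}v_m$, $m=0,\dots,k$. By \eqref{tri}, any three of these have determinant of degree at most $0$. By Cramer's rule, any three whose determinant has degree $0$ form a basis of $L_j$. For $p,q$ as in Lemma \ref{corner}, the vectors $v^j_j,v^j_p,v^j_q$ are such a triple. For any other index $m$, condition \eqref{hive} with $a=e_j$ gives
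\[
d_{jm}+d_{jp}+d_{jq}=d_{jm}+h_{jpq}\le\max(d_{jp}+h_{jmq},\,d_{jq}+h_{jmp}).
\]
So one of the triples $v^j_j,v^j_m,v^j_q$ and $v^j_j,v^j_m,v^j_p$ is also a basis. Thus every $v^j_m$ belongs to a basis of $L_j$. Since $v^i_m=t^{d_{jm}-d_{im}}v^j_m$, we conclude from \eqref{tri} that
\begin{equation}\label{dist}
\lambda_1(L_j,L_i)=\max_m(d_{jm}-d_{im})=d_{ji}.
\end{equation}
All the bases have determinants of degree $0$. Hence $\lambda(L_i,L_j)=(d_{ij},\,d_{ji}-d_{ij},\,-d_{ji})$, which is the boundary of $h$.

For $n=2$, normalize $h(2e_i)=0$ and put $d_{ij}=h(e_i+e_j)$. By \eqref{hive}, these numbers satisfy the triangle inequality. Define $v^j_m$ and $L_j$ as before. Any two of the vectors $v^j_m$ have determinant of degree at most $0$, with equality if one of them is $v^j_j$. So each belongs to a basis of $L_j$. Then \eqref{dist} holds again, and $\lambda(L_i,L_j)=(d_{ij},-d_{ij})$, as required.

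\subsubsection{Seven lattices of rank three}
Consider the Fano matroid on $\Z/7$, with lines $\ell_i=\{i,i+1,i+3\}$. In Example \ref{matroid}, let $w_i$ be $1$ at $i$, $0$ at the other two points of $\ell_i$, and $-1$ elsewhere. The resulting hive on $T^6_3$ has $h(3e_i)=0$. Moreover, $d_{ij}=h(2e_i+e_j)\le2$, with equality exactly when $j\notin\ell_i$.

Suppose that $g_0,\dots,g_6$ realize its boundary, so that $l_1(g_i^{-1}g_j)=d_{ij}$ for all $i,j$. We use a leading-coefficient argument as in \cite{DSS}. For generic $u,v\in\C^3$, the entries of the $7$-by-$7$ matrix $(u^Tg_i^{-1}g_jv)$ have degrees $d_{ij}$. This matrix has rank at most $3$, and hence so does the complex matrix formed by the coefficients of $t^2$. The latter can be written as $(\phi_i(z_j))$, with vectors $z_j\in\C^3$ and linear forms $\phi_i$. Then $\phi_i(z_j)=0$ exactly when $j\in\ell_i$. This is a representation of the Fano matroid over $\C$, which does not exist \cite{Ox}. Therefore $\cM_{6,3}\ne\cH_{6,3}$.

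\subsubsection{Four lattices of rank four}
The V\'amos matroid \cite{Ox} is defined on the union of four disjoint pairs $V_0,\dots,V_3$. Its bases are all $4$-subsets except the five sets $V_i\cup V_j$ with $\{i,j\}\ne\{2,3\}$. In Example \ref{matroid}, let $w_i=2$ on $V_i$, let $w_0=1$ on $V_1$, and let all other weights be $0$. The resulting hive $h$ on $T^3_4$ has the following edges:
\[
\begin{array}{c|c|c}
ij&\text{values from }4e_i\text{ to }4e_j&\lambda^{ij}\\\hline
01&5,6,6,6,4&(1,0,0,-2)\\
02,\ 03&5,7,7,6,4&(2,0,-1,-2)\\
12,\ 13&4,6,6,6,4&(2,0,0,-2)\\
23&4,6,8,6,4&(2,2,-2,-2)
\end{array}
\]
Let $h_N$ be the convolution of $N$ copies of $h$. Its boundary is the array above with each entry repeated $N$ times.

\begin{prop}\label{vamos}
For every $N\ge1$, we have $\partial h_N\notin\cM_{3,4N}$.
\end{prop}
\begin{proof}
Suppose that $L_0,\dots,L_3$ realize $\partial h_N$. Put $\varpi=t^{-1}$, $\bar\cO=\cO/\varpi^2\cO$ and $L=L_2+L_3$. The value of $\lambda^{23}$ shows that $L_2\cap L_3=\varpi^2L$. All entries of the array lie in $[-2,2]$, so $\varpi^2L_j\subset L_i\subset\varpi^{-2}L_j$ for all $i,j$. Taking $j=2,3$, we obtain $\varpi^2L\subset L_i\subset L$.

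Let $Q_i=L_i/\varpi^2L$. Then $L/\varpi^2L=Q_2\oplus Q_3$, and both summands are free $\bar\cO$-modules of rank $2N$. For $i\in\{0,1\}$ and $j\in\{2,3\}$, put $Q_{ij}=Q_i\cap Q_j$. The positive entries of $\lambda^{ij}$ show that $Q_j/Q_{ij}\cong\bar\cO^N$. Hence $Q_{ij}$ is a direct summand of $Q_j$, free of rank $N$.

Since $\lambda^{01}_1=1$, we have $\varpi Q_1\subset Q_0$. Therefore
\[
\varpi Q_{1j}\subset Q_{0j}\cap\varpi Q_j=\varpi Q_{0j}.
\]
Both $\varpi Q_{1j}$ and $\varpi Q_{0j}$ are direct summands of $\varpi Q_j$, free of rank $N$ over the local ring $\cO/\varpi\cO$. So they are equal, and
\begin{equation}\label{inQ}
\varpi Q_{02}+\varpi Q_{03}\subset Q_1.
\end{equation}

The module $Q_{02}\oplus Q_{03}$ is a direct summand of $Q_2\oplus Q_3$, and hence of $Q_0$. Write $Q_0=Q_{02}\oplus Q_{03}\oplus Q'$. The negative entries of $\lambda^{02}$ give
\[
Q_{03}\oplus Q'\cong Q_0/Q_{02}\cong\bar\cO^N\oplus(\cO/\varpi\cO)^N.
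\]
Multiplying by $\varpi$, we get $(\cO/\varpi\cO)^N\oplus\varpi Q'\cong(\cO/\varpi\cO)^N$. By Nakayama's lemma, $\varpi Q'=0$. Now \eqref{inQ} gives $\varpi Q_0\subset Q_1$, that is, $\varpi L_0\subset L_1$. This contradicts the entry $-2$ of $\lambda^{01}$.
\end{proof}

In particular, $\cM_{3,4}\ne\cH_{3,4}$. Convolution with the hive $e_i\mapsto iR$ of size one turns a boundary $\Lambda$ into $\Lambda^+$. By Lemma \ref{pad}, we get $\cM_{3,n}\ne\cH_{3,n}$ for all $n\ge4$. Remark \ref{morek}, applied to these cases and to $(6,3)$, completes the proof of the theorem. \qed

\subsection{Proof of Theorem \ref{thm:local}}
We take $n=4N$ and the hive $h_N$ of Proposition \ref{vamos}, so only the statement about windows needs proof. Write $T=T^3_4$; this set has $35$ points. Call a linear function $\phi$ a \emph{majorant} if $\phi\ge h$ on $T$, and let $Z_\phi\subset T$ be the set where $\phi=h$. The first step is a form of the upper-bound lemma for M-concave functions (cf.\ \cite[Chapter 6]{Mur}).

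\begin{lem}\label{tangent}
For each $v\in T$ there is a convolution $h^v$ of four hives of size one such that $h\le h^v\le\phi$ for every majorant $\phi$ with $v\in Z_\phi$.
\end{lem}
\begin{proof}
For $i$ with $v_i>0$, put $\gamma_{ij}=h(v-e_i+e_j)-h(v)$. Convolve $v_i$ copies of the hive $e_j\mapsto\gamma_{ij}$ for each such $i$, and add the constant $h(v)$ to one of the four factors. The result is
\[
h^v(a)=h(v)+\max\sum n_{ij}\gamma_{ij},
\]
where $(n_{ij})$ runs over nonnegative integer matrices with row sums $v_i$ and column sums $a_j$. If $v\in Z_\phi$, then $\gamma_{ij}\le\phi(e_j)-\phi(e_i)$, and so $h^v\le\phi$.

If $a\ne v$, then (H1) gives $i,j$ with $v_i>a_i$, $v_j<a_j$ and $h(a)\le\gamma_{ij}+h(a+e_i-e_j)$. Repeat this step until $v$ is reached. Let $n_{ij}$ count the uses of the pair $(i,j)$ for $i\ne j$, and put $n_{ii}=\min(a_i,v_i)$. This matrix has the required sums, and $\gamma_{ii}=0$. Hence $h(a)\le h^v(a)$.
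\end{proof}

Choose a finite set $\Phi$ of majorants in which every possible set $Z_\phi$ occurs. Fix $\epsilon>0$ and $C>0$ such that, for all $\phi\in\Phi$, we have $\phi-h\ge\epsilon$ on $T\setminus Z_\phi$ and $|\phi(e_i)|\le C/2$. These choices do not depend on $N$.

Every majorant satisfies $\phi\ge h_N$ on $T^3_n$. We claim that for each $a\in T^3_n$ there is $\phi_a\in\Phi$ with $\phi_a(a)=h_N(a)$. By (H3), some linear $\phi\ge h_N$ has $\phi(a)=h_N(a)$. It is a majorant, because $N\phi(b)\ge h_N(Nb)\ge Nh(b)$ for $b\in T$. Take a decomposition
\begin{equation}\label{dec}
a=b^1+\dots+b^N,\qquad b^m\in T,\qquad h_N(a)=\sum_m h(b^m).
\end{equation}
All the $b^m$ lie in $Z_\phi$. So a member of $\Phi$ with the same set $Z_\phi$ can serve as $\phi_a$.

Now let $W$ be a window of size $r$. Fix $a\in W$ and a decomposition \eqref{dec}. Some $v\in T$ occurs in it at least $N/35$ times. Each member of $\Phi$ varies by at most $Cr$ on $W$. Hence, for every $a'\in W$,
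\begin{align*}
\frac N{35}\,(\phi_{a'}-h)(v)&\le\sum_m(\phi_{a'}-h)(b^m)=\phi_{a'}(a)-\phi_a(a)\\
&\le\phi_{a'}(a')-\phi_a(a')+2Cr\le2Cr.
\end{align*}
Put $\delta=\epsilon/(300C)$. If $r\le\delta n$, then $(\phi_{a'}-h)(v)<\epsilon$, so $v\in Z_{\phi_{a'}}$ for all $a'\in W$. By Lemma \ref{tangent}, the convolution $h^v_N$ of $N$ copies of $h^v$ satisfies
\[
h_N(a')\le h^v_N(a')\le\phi_{a'}(a')=h_N(a').
\]
Thus $h_N$ agrees on $W$ with a convolution of $n$ hives of size one, as required. \qed

\subsection{Proof of Theorem \ref{thm:np}}
We first find a family of arrays on which the network problem becomes a question of discrete tomography, namely the recovery of a finite planar configuration from four projections (cf.\ \cite{GGP}). We identify multisets with decreasing tuples and write $\|\cdot\|$ for the Euclidean norm.

\begin{lem}\label{tomo}
Let $U,V,S,D$ be multisets of $n$ real numbers with
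\begin{equation}\label{par}
\|S\|^2+\|D\|^2=2\|U\|^2+2\|V\|^2,
\end{equation}
and let $\Lambda$ be the array $(\lambda,\mu,\nu,\rho,\sigma,\tau)=(D,U,-S,V,-V,-U)$. The following are equivalent:
\begin{enumerate}
\item $\Lambda\in\cP_{3,n}$;
\item $\Lambda\in\cN_{3,n}$;
\item there are $u,v\in\R^n$ such that $u$, $v$, $u+v$, $v-u$ are permutations of $U$, $V$, $S$, $D$, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
Given (3), the diagonal networks with weights $v-u$, $u$ and $-u-v$ realize $\Lambda$. This gives (1), which implies (2).

Assume (2), and take $x,y,b$ from Theorem \ref{thm:nec}(b). The relation $z\prec\zeta$ implies $\|z\|\le\|\zeta\|$, with equality only if $z$ is a permutation of $\zeta$. Expanding the squares and using \eqref{major} and \eqref{par}, we find
\begin{align*}
\|x\|^2+\|y\|^2+\|x+y+2b\|^2&=\|b\|^2+\|x+b\|^2+\|b+y\|^2+\|x+b+y\|^2\\
&\le2\|U\|^2+2\|V\|^2=\|x\|^2+\|y\|^2.
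\end{align*}
So $x+y+2b=0$, and $u=b$ and $v=x+b$ are permutations of $U$ and $V$. Since $u+v=-y$ and $v-u=x$, we obtain (3).
\end{proof}

We reduce from \emph{numerical matching with target sums}, which is NP-complete \cite[Problem SP17]{GJ}. The input consists of positive integers $p_i,q_i,z_i$, $i=1,\dots,m$. One asks whether the $p$'s can be matched with the $q$'s so that the $m$ sums form the multiset $Z=\{z_i\}$. We may assume that $\sum z_i=\sum p_i+\sum q_i$ and that $Z$ is contained in the multiset of all $m^2$ sums $p_i+q_j$, since otherwise the answer is negative.

Put $n=m^2$ and $R=1+\max z_i$, and define four multisets:
\begin{itemize}
\item $U$ contains each $p_i$ once and each $p_i+R$ with multiplicity $m-1$;
\item $V$ contains each $q_j$ once and each $q_j+R$ with multiplicity $m-1$;
\item $S$ consists of $Z$ and of the remaining $m^2-m$ sums $p_i+q_j$, each of the latter increased by $2R$;
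\item $D$ consists of all $m^2$ differences $q_j-p_i$.
\end{itemize}
Both sides of \eqref{par} equal
\[
2m\sum_i(p_i^2+q_i^2)+4R(m-1)\sum_i(p_i+q_i)+4R^2m(m-1).
\]

If a matching exists, take for the points $(u_r,v_r)$ the matched pairs $(p_i,q_j)$, together with $(p_i+R,q_j+R)$ for all unmatched pairs of indices. This gives condition (3) of Lemma \ref{tomo}.

Conversely, assume (3). The $m$ points whose sums $u_r+v_r$ form $Z$ have $u_r,v_r<R$. Their coordinates therefore use up the unshifted entries of $U$ and $V$, and they give a matching. Thus a matching exists if and only if $\Lambda\in\cP_{3,n}$, and if and only if $\Lambda\in\cN_{3,n}$. The array $\Lambda$ is computed in polynomial time, which proves the theorem. \qed

\end{document}
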